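# A short proof of the $L^p$–$L^q$ limiting absorption principle for isotropic Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the limiting absorption principle of Cossetti and Mandel for the time-harmonic Maxwell system with variable scalar coefficients. Apart from textbook facts, its only input is the uniform resolvent estimate for the free Laplacian. The theorems of Koch–Tataru, Jerison–Kenig and Goldberg–Schlag used in the original proof are not needed. One of the three hypotheses on the coefficients is also removed.

## 1. Introduction

Consider on $\mathbb R^3$ the system
$$
i\zeta\varepsilon E-\operatorname{curl}H=-J_e,\qquad i\zeta\mu H+\operatorname{curl}E=J_m. \tag{1}
$$
We assume that, for some constants $\varepsilon_\infty,\mu_\infty>0$,

- **(A1)** $\varepsilon,\mu\in W^{1,\infty}(\mathbb R^3)$ are uniformly positive;
- **(A2)** $|\nabla(\varepsilon\mu)|+|\varepsilon\mu-\varepsilon_\infty\mu_\infty|+|\nabla\varepsilon|^2+|\nabla\mu|^2+|D^2\varepsilon|+|D^2\mu|\in L^{3/2}+L^2$.

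Fix exponents with
$$
\frac23<\frac1p<1,\qquad \frac16<\frac1q<\frac13,\qquad \frac12\le\frac1p-\frac1q\le\frac23,\qquad 0\le\frac1{\tilde p}-\frac1q\le\frac13 .
$$
Write $F=(E,H)$. Let $\mathcal J$ be the space of pairs $J=(J_e,J_m)$ of divergence-free fields in $L^p\cap L^{\tilde p}$, with norm $\|J\|_p+\|J\|_{\tilde p}$.

**Theorem 1.** *Assume (A1) and (A2). For every $\omega\in\mathbb R\setminus\{0\}$ and $J\in\mathcal J$, system (1) with $\zeta=\omega$ has weak solutions $F^\pm_\omega\in L^q\cap W^{1,\tilde p}_{\rm loc}$ such that*
$$
\|F_\omega^\pm\|_q\le C(\omega)\big(\|J\|_p+\|J\|_{\tilde p}\big), \tag{2}
$$
*where $C$ is continuous on $\mathbb R\setminus\{0\}$. They have the following properties.*

*(i) The space $\mathcal J\cap L^2$ is dense in $\mathcal J$. For $\zeta\notin\mathbb R$ and currents $J^\zeta\in\mathcal J\cap L^2$, system (1) has a unique solution $F_\zeta\in H^1$. If $J^\zeta\to J$ in $\mathcal J$ as $\zeta\to\omega\pm i0$, then $F_\zeta\to F_\omega^\pm$ in $L^q\cap W^{1,\tilde p}_{\rm loc}$.*

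*(ii) The function $(\varepsilon^{1/2}E^\pm_\omega,\mu^{1/2}H^\pm_\omega)$ solves the Helmholtz system (5) and the integral equation (6) below, with $\zeta=\omega$.*

*(iii) If also $J\in L^q$, then $F^\pm_\omega\in W^{1,q}$.*

*(iv) We have $F_\omega^\pm\in H^1_{\rm loc}$ if and only if $J\in L^2_{\rm loc}$. The convergence in (i) holds in $H^1_{\rm loc}$ if and only if $J^\zeta\to J$ in $L^2_{\rm loc}$. Both conditions are automatic when $\tilde p\ge2$.*

**Remark.** In [CM, Theorem 1] the $H^1_{\rm loc}$ assertions are stated without the conditions in (iv). For $\tilde p<2$ these conditions cannot be omitted, because (1) expresses $J$ through $F$ and $\nabla F$. For example, take $\varepsilon=\mu=1$, $(p,\tilde p,q)=(\frac43,\frac{12}7,4)$, $J_m=0$ and $J_e=\operatorname{curl}(0,0,\chi|x|^{-1/2})$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $J\in\mathcal J\setminus L^2_{\rm loc}$, so no solution lies in $H^1_{\rm loc}$. Thus (iv) is the strongest correct form of those assertions.

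### Previous work

Theorem 1 is due to Cossetti and Mandel [CM], under a further integrability hypothesis (A3) on $\varepsilon\mu-\varepsilon_\infty\mu_\infty$ and its gradient. I know of no other proof. Related papers treat constant anisotropic media [S, MS] or weighted $L^2$ spaces [DS].

Besides the free resolvent estimate of [KRS, G], the proof in [CM] uses three substantial results:

- the weighted decay estimate of Goldberg and Schlag [GS];
- the $L^p$ Carleman estimate of Koch and Tataru [KT1], which rests on their parametrix construction for principally normal pseudodifferential operators [KT2];
- the unique continuation theorem of Jerison and Kenig [JK].

It also uses iterations over Lebesgue exponents, and a quantitative injectivity estimate at complex frequencies whose error term requires (A3).

### What is new

The proof below uses none of these three results, no iteration over exponents, and no quantitative injectivity estimate. There are three main simplifications.

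1. Energy conservation is used only once, for a homogeneous solution at a real frequency. There it is the orthogonality in $L^2$ of a gradient and a divergence-free field. This removes (A3).
2. The Carleman inequality is applied directly to the damped approximations $(\Delta+1+i\delta)^{-1}f$ of a solution with zero flux. No preliminary decay theorem is needed.
3. That inequality follows from one integration by parts and one explicit constant-coefficient Fourier multiplier. The same multiplier replaces the unique continuation theorem.

Sections 2 and 3 deduce Theorem 1 from the following Rellich-type statement, and Section 4 proves it. The statement is implicit in [CM], where it comes from the three results listed above. The new part is its direct proof.

**Theorem 2.** *Let $k\in\mathbb R\setminus\{0\}$, $0\le V\in L^{3/2}+L^2$, $f\in L^{5/4}(\mathbb R^3;\mathbb C^d)$, and $u=-\frac{e^{ik|x|}}{4\pi|x|}*f$. If*
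$$
|f|\le V|u|\qquad\text{and}\qquad \operatorname{Im}\int f\cdot\bar u=0,
$$
*then $u=0$.*

Several ideas are borrowed. The Helmholtz system, and the link between its non-Hermitian part and the Poynting vector, are from [CM]. The compactness argument goes back to Eidus [E]. Lemma 4 adapts a Littlewood–Paley argument of [KRS]. The plan of flattening the weight and combining an $L^2$ estimate with local parametrices is that of [KT1]. The radial energy identity is classical; see [K, D]. All these steps are proved here.

**Notation.** We write $\|\cdot\|_*$ for the norm of $L^{3/2}+L^2$, and $\|\cdot\|_{s\to t}$ for the operator norm from $L^s$ to $L^t$. Bounded compactly supported functions are dense in $L^{3/2}+L^2$.

## 2. The free resolvent

For $\operatorname{Im}k\ge0$, $k\ne0$, put
$$
R(k)g=-\frac{e^{ik|x|}}{4\pi|x|}*g .
$$
Then $(\Delta+k^2)R(k)g=g$. If $\operatorname{Im}k>0$, then $R(k)$ is the inverse of $\Delta+k^2$ on tempered distributions.

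Our one external input is the estimate of Kenig–Ruiz–Sogge and Gutiérrez ([KRS, Theorem 2.3], [G, Theorem 6]; see also [KL, Section 1]):
$$
\|R(k)\|_{s\to t}\le C_{s,t}|k|^{3(\frac1s-\frac1t)-2}
\quad\text{if}\quad 1<s<\tfrac32,\quad 3<t<\infty,\quad \tfrac12\le\tfrac1s-\tfrac1t\le\tfrac23 . \tag{3}
$$
The case of real $k$ follows from the case $\operatorname{Im}k>0$ by Fatou's lemma.

**Lemma 3.** *Let $k$ range over $\{\operatorname{Im}k\ge0\}\setminus\{0\}$.*

*(a) For $3<t<6$ we have $\|R(k)V\|_{t\to t}\lesssim\|V\|_*$, locally uniformly in $k$. If $k_j\to k$, $\|V_j-V\|_*\to0$ and $u_j\rightharpoonup u$ in $L^t$, then $R(k_j)V_ju_j\to R(k)Vu$ in $L^t$.*

*(b) The functions $R(k)g$ and $\nabla R(k)g$ belong to $L^q$ and depend continuously on $k$ and $g\in L^p\cap L^{\tilde p}$.*

*Proof.* The bound in (a) follows from Hölder's inequality and (3), with $\frac1s=\frac1t+\frac23$ and $\frac1s=\frac1t+\frac12$.

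Suppose that $k_j\to k$ and $g_j\rightharpoonup g$ in $L^t$, with supports in a fixed ball. The kernels converge in $L^{t'}_{\rm loc}$, so $R(k_j)g_j\to R(k)g$ pointwise. Also $|R(k_j)g_j|\lesssim(1+|x|)^{-1}$, so the convergence holds in $L^t$. This proves (a) for bounded compactly supported $V$, and the continuity of $k\mapsto R(k)g$ for bounded compactly supported $g$. Density and the locally uniform bounds give (a) and the first half of (b).

For the gradient, use the resolvent identity
$$
\nabla R(k)=\nabla R(i)-(1+k^2)R(k)\nabla R(i).
$$
The kernel of $\nabla R(i)$ is integrable and $O(|x|^{-2})$. By the Young and Hardy–Littlewood–Sobolev inequalities, $\nabla R(i)$ is bounded on $L^p$ and from $L^{\tilde p}$ to $L^q$. ∎

## 3. Proof of Theorem 1

Put
$$
n=(\varepsilon\mu)^{1/2},\qquad n_\infty=(\varepsilon_\infty\mu_\infty)^{1/2},\qquad a=\tfrac12\nabla\log\varepsilon,\qquad b=\tfrac12\nabla\log\mu .
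$$
Then $a,b$ are bounded and $\nabla n=n(a+b)$.

### Step 1. Regularity and nonreal frequencies

For $\zeta\neq0$, taking the divergence of (1) gives $\operatorname{div}E=-2a\cdot E$ and $\operatorname{div}H=-2b\cdot H$. Thus the curls and divergences of $E,H$ are linear expressions in $F,J$ with bounded coefficients. Recall the Calderón–Zygmund estimate
$$
\|w\|_{W^{1,s}}\lesssim\|w\|_s+\|\operatorname{curl}w\|_s+\|\operatorname{div}w\|_s\qquad(1<s<\infty), \tag{4}
$$
which is valid whenever its right side is finite. Apply it with $s=\tilde p,2,q$, using cutoffs for the local statements. Since $\tilde p,2\le q$, the Sobolev regularity of $F_\omega^\pm$ and the Sobolev convergence in Theorem 1 follow from the corresponding $L^q$ statements. The "only if" parts of (iv) are immediate from (1).

Since $p<2$, mollification shows that $\mathcal J\cap L^2$ is dense in $\mathcal J$. Because curl is self-adjoint on its maximal domain in $L^2$, the operator
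$$
\mathcal M(E,H)=(i\varepsilon^{-1}\operatorname{curl}H,\,-i\mu^{-1}\operatorname{curl}E)
$$
is self-adjoint in $L^2(\varepsilon\,dx)\oplus L^2(\mu\,dx)$. System (1) reads $(\mathcal M+\zeta)F=(i\varepsilon^{-1}J_e,-i\mu^{-1}J_m)$. For $\zeta\notin\mathbb R$ and currents in $\mathcal J\cap L^2$, it therefore has a unique $L^2$ solution $F_\zeta$. By (4), $F_\zeta\in H^1\subset L^q$.

### Step 2. The Helmholtz system

Let $F\in H^1$ solve (1) with $\zeta\ne0$. Set
$$
u=(u_1,u_2)=(\varepsilon^{1/2}E,\mu^{1/2}H),\qquad \tilde J=(\mu^{1/2}J_e,\varepsilon^{1/2}J_m),\qquad D_a=\operatorname{curl}+\,a\times{}.
$$
Then
$$
D_{-a}u_1=-i\zeta nu_2+\tilde J_m,\qquad D_{-b}u_2=i\zeta nu_1+\tilde J_e,
$$
and $\operatorname{div}u_1+a\cdot u_1=\operatorname{div}u_2+b\cdot u_2=0$.

Let $Q_a=2\nabla a-(\operatorname{div}a+|a|^2)I$. This matrix is real and symmetric, because $a$ is a gradient. The product rules for $\operatorname{curl}(a\times w)$, $\nabla(a\cdot w)$ and $\operatorname{curl}(nw)$ give
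$$
(\Delta+Q_a)w=-D_aD_{-a}w+(\nabla-a)(\operatorname{div}w+a\cdot w),
$$
$$
D_a(nw)=nD_{-b}w+2\nabla n\times w .
$$
These hold in distributions for $w\in H^1$, since $a\in L^\infty\cap W^{1,3/2}_{\rm loc}$. Hence
$$
(\Delta+Q_a)u_1=-\zeta^2n^2u_1+2i\zeta\nabla n\times u_2+i\zeta n\tilde J_e-D_a\tilde J_m .
$$
The equation for $u_2$ follows by exchanging the two fields and replacing $\zeta$ by $-\zeta$. Together they read
$$
(\Delta+\zeta^2n_\infty^2)u+\mathcal V(\zeta)u=\mathcal L(\zeta)\tilde J, \tag{5}
$$
where
$$
\mathcal V(\zeta)=\zeta^2(n^2-n_\infty^2)I+\begin{pmatrix}Q_a&-2i\zeta\nabla n\times\\ 2i\zeta\nabla n\times&Q_b\end{pmatrix},\qquad
\mathcal L(\zeta)=\begin{pmatrix}i\zeta n&-D_a\\-D_b&-i\zeta n\end{pmatrix}.
$$
This is the system of [CM], where $\mathcal L$ is written $\mathcal L_1+\mathcal L_2$. By (A1) and (A2), $\mathcal V$ is a polynomial in $\zeta$ with coefficients in $L^{3/2}+L^2$.

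Fix the sign $\pm$. For $\zeta\ne0$ with $\pm\operatorname{Im}\zeta\ge0$, put $k=\pm n_\infty\zeta$. Call $u\in L^q$ a *radiating solution for $(\zeta,J)$* if the corresponding $F$ solves (1) and
$$
u+R(k)\mathcal V(\zeta)u=R(k)\mathcal L(\zeta)\tilde J. \tag{6}
$$
Here $R(k)\partial_j$ means $\partial_jR(k)$. By Lemma 3(b), the right side of (6) is a continuous $L^q$-valued function of $\zeta$ and $J\in\mathcal J$.

Equation (6) implies (5), and the converse holds for nonreal $\zeta$. So the solutions $F_\zeta$ of Step 1 give radiating solutions.

### Step 3. Uniqueness at real frequencies

Let $u$ be a radiating solution for $(\omega,0)$, with $\omega\in\mathbb R\setminus\{0\}$. Then $u=R(k)f$, where $f=-\mathcal V(\omega)u$. We check the hypotheses of Theorem 2 with $V=|\mathcal V(\omega)|$.

By Lemma 3(a), we can split $\mathcal V(\omega)=\mathcal V_0+\mathcal V_1$, where $\mathcal V_0$ is bounded with compact support and $R(k)\mathcal V_1$ has norm at most $\frac12$ on both $L^q$ and $L^{10/3}$. Since $|R(k)\mathcal V_0u|\lesssim(1+|x|)^{-1}$,
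$$
u=-\sum_{j\ge0}(-R(k)\mathcal V_1)^jR(k)\mathcal V_0u\in L^{10/3}.
$$
Also $u\in W^{1,q}\subset L^\infty$ by (4). Hölder's inequality now gives $f\in L^{5/4}$, because $\frac45=\frac12+\frac3{10}=\frac23+\frac2{15}$.

Since $u\in L^4$, the Poynting vector $S=\operatorname{Re}(E\times\bar H)$ lies in $L^2$. By (1),
$$
\operatorname{div}S=\operatorname{Re}\big(i\omega\varepsilon|E|^2-i\omega\mu|H|^2\big)=0 .
$$
The function $n^2-n_\infty^2$ and its gradient are bounded and lie in $L^{3/2}+L^2$, so $n^2-n_\infty^2\in H^1$. The diagonal blocks of $\mathcal V(\omega)$ are real and symmetric. Therefore
$$
-\operatorname{Im}\int f\cdot\bar u=4\omega\int\nabla n\cdot\operatorname{Re}(u_1\times\bar u_2)=2\omega\int\nabla(n^2-n_\infty^2)\cdot S=0 .
$$
Theorem 2 gives $u=0$.

### Step 4. Passage to the limit

**Claim.** *Let $u_j$ be radiating solutions for $(\zeta_j,J_j)$, where $\zeta_j\to\omega\in\mathbb R\setminus\{0\}$ and $J_j\to J$ in $\mathcal J$. Then $u_j$ converges in $L^q$ to the unique radiating solution for $(\omega,J)$.*

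Suppose first that $(u_j)$ is bounded in $L^q$. By (6) and Lemma 3, every weakly convergent subsequence converges strongly. Its limit satisfies (1) and (6) for $(\omega,J)$. By Step 3 there is only one such limit, so the whole sequence converges.

If $\|u_j\|_q\to\infty$ along a subsequence, apply the bounded case to $u_j/\|u_j\|_q$. This gives a radiating solution for $(\omega,0)$ of norm one, contrary to Step 3. The claim is proved.

Applied to the solutions $F_\zeta$, the claim gives the existence of $F^\pm_\omega$, together with (i) and (ii). Step 1 then gives (iii) and (iv).

Finally, (2) holds with a uniform constant on each compact subset of $\mathbb R\setminus\{0\}$. Otherwise there would be radiating solutions of norm one for a sequence $(\omega_j,J_j)\to(\omega,0)$ with $\omega\neq0$, contrary to the claim. A locally bounded function has a continuous majorant, so $C(\omega)$ can be chosen continuous. ∎

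## 4. Proof of Theorem 2

By dilation and complex conjugation we may take $k=1$. Write $P=\Delta+1$ and $r=|x|$. All operators act componentwise.

### 4.1. Linear weights

For $\theta\in\mathbb R^3$, the operator $L_\theta=e^{\theta\cdot x}Pe^{-\theta\cdot x}$ has symbol $\lambda^2-|\xi|^2+i\beta$, where
$$
\lambda=(1+|\theta|^2)^{1/2},\qquad \beta=-2\theta\cdot\xi .
$$
We push the imaginary part away from zero. Let $\Sigma$ be the unitary Fourier multiplier $\operatorname{sgn}\beta$, with $\operatorname{sgn}0=1$. For $\delta>0$, define
$$
T=T_{\theta,\delta}=(L_\theta+i\delta\Sigma)^{-1},\qquad\text{with symbol}\quad m=\frac1{\lambda^2-|\xi|^2+i(\beta+\delta\operatorname{sgn}\beta)} .
$$

**Lemma 4.** *Let $0\le V\in L^{3/2}+L^2$.*

*(a) $\|V^{1/2}TV^{1/2}\|_{2\to2}\to0$ as $|\theta|\to\infty$, uniformly in $\delta$.*

*(b) If $\|V\|_*+|\theta|+\delta\le A$ and $W=(V+\delta)^{1/2}$, then*
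$$
\|WTg\|_2+\delta^{1/2}\|Tg\|_{H^1}\le C_A\|W^{-1}g\|_2 .
$$

*Proof.* Put $c_2=\delta^{-1/2}$, $c_4=\lambda^{-1/4}$ and $c_6=1$. We first show, with an absolute constant, that
$$
\|T\|_{s'\to t}\lesssim c_sc_t\qquad(s,t\in\{2,4,6\}). \tag{7}
$$
For real $\sigma\ne0$, let $R_\sigma$ be the free resolvent with symbol $m_\sigma=(\lambda^2-|\xi|^2+i\sigma)^{-1}$. For $s,t\in\{4,6\}$, estimate (3) gives $\|R_\sigma\|_{s'\to t}\lesssim c_sc_t$. The identity $|\sigma|\|R_\sigma g\|_2^2=|\operatorname{Im}\langle R_\sigma g,g\rangle|$ and duality then give
$$
\|R_\sigma\|_{s'\to2}+\|R_\sigma\|_{2\to s}\lesssim|\sigma|^{-1/2}c_s\qquad(s\in\{4,6\}). \tag{8}
$$
Since $|m|\le|m_\delta|\le\delta^{-1}$, this proves (7) when $s$ or $t$ equals $2$.

Now let $s,t\in\{4,6\}$. If $\theta=0$, then $T=R_\delta$ and we are done. Otherwise consider the slabs $\{2^j\le\pm\beta<2^{j+1}\}$, $j\in\mathbb Z$. On such a slab, with $\sigma=\pm(2^j+\delta)$, we have
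$$
|m-m_\sigma|\le|\sigma||m_\sigma|^2 .
$$
So, if $\Pi$ is the Fourier projection onto the slab, then $T\Pi=(R_\sigma+\sigma R_\sigma ZR_\sigma)\Pi$ for some contraction $Z$ of $L^2$. By (8), $\|T\Pi g\|_t\lesssim c_sc_t\|\Pi g\|_{s'}$. Since $s'\le2\le t$, the one-dimensional Littlewood–Paley theorem and Minkowski's inequality give
$$
\|Tg\|_t^2\lesssim\sum_\Pi\|T\Pi g\|_t^2\lesssim(c_sc_t)^2\sum_\Pi\|\Pi g\|_{s'}^2\lesssim(c_sc_t)^2\|g\|_{s'}^2 .
$$
This proves (7).

Write $V=V_1+V_2$ with $V_1\in L^{3/2}$ and $V_2\in L^2$, so that $|V_1|^{1/2}\in L^3$ and $|V_2|^{1/2}\in L^4$. By (7) and Hölder's inequality,
$$
\|V^{1/2}TV^{1/2}\|_{2\to2}\lesssim\|V_1\|_{3/2}+\lambda^{-1/2}\|V_2\|_2 .
$$
We can make $\|V_1\|_{3/2}$ arbitrarily small, so (a) follows.

In the same way, $W\le|V_1|^{1/2}+|V_2|^{1/2}+\delta^{1/2}$ gives $\|WTW\|_{2\to2}\le C_A$. This bounds $\|WTg\|_2$, and hence $\delta^{1/2}\|Tg\|_2$. Finally, $|m|\lesssim|\xi|^{-2}$ for $|\xi|\ge2\lambda$, so
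$$
\|Tg\|_{H^1}\le C_A\big(\|Tg\|_2+\|g\|_{H^{-1}}\big).
$$
Sobolev's inequality gives $\|g\|_{H^{-1}}\le C_A\|W^{-1}g\|_2$, and (b) follows. ∎

### 4.2. Radial weights

Fix $0<\alpha<1$, $\tau>0$ and an integer $N\ge64\tau^2/\alpha$. For $\nu>0$, put
$$
\phi(r)=\frac\tau N\sum_{j=1}^N\frac r{1+2^j\nu r},\qquad e^{\psi}=r^{(\alpha-1)/2}e^{\phi},\qquad \ell=\frac r{(1+r\phi')^{1/2}} .
$$
Each $\phi$ is bounded, and $\phi\uparrow\tau r$ as $\nu\downarrow0$. Differentiating, and using $\sum_j\min(2^jt,(2^jt)^{-1})\le4$ for $t>0$, we find
$$
0<\phi'\le\tau,\qquad 0\le-r\phi''\le\min(2\phi',8\tau/N),\qquad 0\le r\phi'''\le6\tau2^N\nu .
$$
From now on, $\nu$ is so small that $6\tau2^N\nu\le\alpha/4$. Then $\Lambda=1+\phi'^2-\phi''$ satisfies
$$
\alpha\Lambda+r\Lambda'\ge\alpha+2r\phi'\phi''-r\phi'''\ge\alpha/2. \tag{9}
$$
In this subsection constants depend only on $\alpha,\tau$, and not on $\nu$. Since $\ell^{-2}=r^{-2}+\phi'/r$, we also have, for $r>\frac12$,
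$$
1\lesssim\ell\le r,\qquad 0\le r\ell'/\ell\le\tfrac32,\qquad |\nabla\psi|\lesssim1,\qquad |D^2\psi|\lesssim\ell^{-2}. \tag{10}
$$
Thus $\ell$ is the length scale on which $\psi$ is essentially linear.

**Lemma 5.** *Let $V\ge0$ and $\|V\|_*\le1$. If $U\in H^1$ has compact support in $\{r\ge1\}$ and $PU\in L^1$, then*
$$
\int(1+\ell V)e^{2\psi}|U|^2\le C_0\int\frac{\ell^2e^{2\psi}}{1+\ell V}|PU|^2,\qquad C_0=C_0(\alpha,\tau).
$$

*Proof.* Put
$$
L=e^\psi Pe^{-\psi}=\Delta-2\nabla\psi\cdot\nabla+1+|\nabla\psi|^2-\Delta\psi .
$$

*The $L^2$ estimate.* For $w\in H^2$ with compact support in $\{r>\frac12\}$, we claim that
$$
\|w\|_{H^1}\lesssim\|\ell Lw\|_2. \tag{11}
$$
We may assume that $w$ is smooth. Put $y=r^{(3-\alpha)/2}w$. In polar coordinates, with primes denoting $\partial_r$,
$$
Y:=r^{(3-\alpha)/2}Lw=y''-2\phi'y'+\Lambda y+r^{-2}\Delta_{\mathbb S^2}y .
$$
Integration by parts in the product measure on $(0,\infty)\times\mathbb S^2$ gives
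$$
-2\operatorname{Re}\iint r^\alpha Y\cdot\bar y'
=\iint r^{\alpha-1}\Big[(\alpha+4r\phi')|y'|^2+(\alpha\Lambda+r\Lambda')|y|^2+\frac{2-\alpha}{r^2}|\nabla_{\mathbb S^2}y|^2\Big].
$$
Call the right side $I$. By (9), $I\gtrsim\|w\|_{H^1}^2$. By Cauchy–Schwarz and $r=\ell(1+r\phi')^{1/2}$, the left side is $\lesssim\|\ell Lw\|_2I^{1/2}$. This proves (11).

*Freezing the weight.* By (10), $\ell$ is comparable to a constant on each dyadic annulus. We can therefore cover $\{r\ge1\}$ by a locally finite family of balls $B_j=B(x_j,\ell_j/2)$ of bounded overlap, where $|x_j|\ge1$ and $\ell_j=\ell(|x_j|)$, and choose real $\chi_j\in C_c^\infty(B_j)$ such that
$$
\sum_j\chi_j^2=1\ \text{ on }\{r\ge1\},\qquad |\nabla\chi_j|+|\Delta\chi_j|\lesssim\ell_j^{-1}.
$$
On $B_j$ we have $r>\frac12$ and $\ell\approx\ell_j$. Put
$$
\theta_j=\nabla\psi(x_j),\qquad T_j=T_{\theta_j,1/\ell_j},\qquad M_j=(1+\ell_jV)^{1/2}.
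$$
Lemma 4(b) becomes
$$
\|M_jT_jg\|_2+\|T_jg\|_{H^1}\lesssim\ell_j\|M_j^{-1}g\|_2. \tag{12}
$$
By (10), $L-L_{\theta_j}$ and $[L,\chi_j]$ are first-order operators with coefficients $O(\ell_j^{-1})$ on $B_j$. Also $T_j^{-1}-L_{\theta_j}$ has norm $\ell_j^{-1}$ on $L^2$. Hence, for $w\in H^1$,
$$
\ell_j\|L(\chi_jw)-\chi_jT_j^{-1}w\|_2\lesssim\|w\|_{H^1}, \tag{13}
$$
$$
\ell_j\|T_j^{-1}(\chi_jw)-\chi_jLw\|_2\lesssim\|w\|_{H^1(B_j)}. \tag{14}
$$

*Summing the pieces.* Let $v=e^\psi U$ and $M=(1+\ell V)^{1/2}$. We must show that $\|Mv\|_2\lesssim G:=\|\ell M^{-1}Lv\|_2$, and we may assume $G<\infty$. Define
$$
z_j=T_j(\chi_jLv),\qquad z=\sum_j\chi_jz_j .
$$
The sum is finite. By (12) and bounded overlap,
$$
\sum_j\big(\|M_jz_j\|_2^2+\|z_j\|_{H^1}^2\big)\lesssim G^2,\qquad \|z\|_{H^1}\lesssim G .
$$
Next,
$$
L(z-v)=\sum_j\big(L(\chi_jz_j)-\chi_jT_j^{-1}z_j\big),
$$
and the $j$-th term is supported in $B_j$. So (13) gives $\|\ell L(z-v)\|_2\lesssim G$. In particular $z-v\in H^2$. Applying (11) to $z-v$, we obtain $\|v\|_{H^1}\lesssim G$.

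Finally, $\chi_jv=z_j+T_j\big(T_j^{-1}(\chi_jv)-\chi_jLv\big)$. By (12), (14) and $M_j\ge1$,
$$
\|M_j\chi_jv\|_2\lesssim\|M_jz_j\|_2+\|v\|_{H^1(B_j)} .
$$
Squaring and summing gives $\|Mv\|_2\lesssim G$. ∎

### 4.3. Conclusion

Let $u=R(1)f$ and $V$ be as in Theorem 2. By (3), $u\in L^4\cap L^6$, so $V|u|^2\in L^1$.

**Step 1. Damped approximations.** For $0<\delta<1$, put $u_\delta=(P+i\delta)^{-1}f$. It lies in $H^1$, because $L^{5/4}\subset H^{-1}$.

The explicit kernel gives $\|R(k)-R(1)\|_{1\to\infty}\le|k-1|/4\pi$. For $t=4,5,6$, the pair $(\frac54,t)$ is interior to the range in (3). Riesz–Thorin interpolation therefore yields an $\alpha\in(0,\frac12)$ such that
$$
\|u_\delta-u\|_t\lesssim\delta^{2\alpha}\qquad(t=4,5,6).
$$
We have
$$
\int f\cdot\bar u_\delta=(1+i\delta)\|u_\delta\|_2^2-\|\nabla u_\delta\|_2^2 .
$$
Its imaginary part and the hypothesis $\operatorname{Im}\int f\cdot\bar u=0$ give
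$$
\delta\|u_\delta\|_2^2\le\|f\|_{5/4}\|u_\delta-u\|_5\lesssim\delta^{2\alpha}.
$$
Its real part gives $\|\nabla u_\delta\|_2^2\le\|u_\delta\|_2^2+O(1)$. Thus
$$
\delta\|u_\delta\|_{H^1}^2+\int V|u_\delta-u|^2\lesssim\delta^{2\alpha}. \tag{15}
$$
Moreover, $u_\delta$ is bounded in $H^1_{\rm loc}$, since it is bounded in $L^4$ and $\Delta u_\delta$ is bounded in $H^{-1}_{\rm loc}$.

**Step 2. Exponential decay.** Fix $\tau>0$ and use the weights of Section 4.2 with the above $\alpha$. Put $K=(6C_0)^{1/2}$. Choose $\rho\ge1$ so large that $\|KV\mathbf 1_{r\ge\rho}\|_*\le1$.

Let $0\le\eta\le1$ be smooth, with $\eta=0$ for $r\le1$ and $\eta=1$ for $r\ge2$. For $\delta<1/(2\rho)$, set
$$
\chi(x)=\eta(x/\rho)\big(1-\eta(\delta x)\big),\qquad U=\chi u_\delta .
$$
Then $PU=\chi f-i\delta U+[\Delta,\chi]u_\delta$ is supported in $\{\rho\le r\le2/\delta\}$. On that set, $|f|\le V|u|$ gives
$$
|PU|\le V|U|+V|u_\delta-u|+C(\delta+\mathbf 1_{r\le2\rho})\big(|u_\delta|+|\nabla u_\delta|\big).
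$$
On the same set, since $\phi$ is bounded and $\ell\le r$,
$$
\frac{\ell^2V^2}{1+K\ell V}\le\frac{\ell V}K,\qquad \ell e^{2\psi}\le C_\nu\delta^{-\alpha},\qquad \ell\le\frac2\delta .
$$
Apply Lemma 5 with the potential $KV\mathbf 1_{r\ge\rho}$. Since $3C_0/K=K/2$, we obtain
$$
\int(1+K\ell V)e^{2\psi}|U|^2\le\frac K2\int\ell Ve^{2\psi}|U|^2
+C_\nu\delta^{-\alpha}\Big(\int V|u_\delta-u|^2+\delta\|u_\delta\|_{H^1}^2\Big)+C_1 .
$$
Here $C_1$ bounds the contribution of the term with $\mathbf 1_{r\le2\rho}$. It is independent of $\delta$ and $\nu$, because $\phi\le\tau r$ and $u_\delta$ is bounded in $H^1_{\rm loc}$.

The first term on the right is finite and is absorbed on the left. The second is at most $C_\nu\delta^\alpha$, by (15). Let first $\delta\to0$ and then $\nu\to0$. Fatou's lemma and $\ell\gtrsim1$ give
$$
\int_{r>2\rho}(1+V)\,r^{\alpha-1}e^{2\tau r}|u|^2<\infty .
$$
As $\tau$ was arbitrary, $(1+V)^{1/2}e^{\tau r}u\in L^2$ for every $\tau$.

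**Step 3. Vanishing.** By Lemma 4(a), fix $\theta$ such that $T=T_{\theta,\delta}$ satisfies $\|V^{1/2}TV^{1/2}\|_{2\to2}\le\frac12$ for all $\delta$. Put $v=e^{\theta\cdot x}u$. By Step 2, both $v$ and $V^{1/2}v$ lie in $L^2$. Also
$$
|L_\theta v|=e^{\theta\cdot x}|f|\le V|v|,\qquad v=TL_\theta v+i\delta T\Sigma v .
$$
Using Lemma 4(b) on the last term, we get for $0<\delta<1$
$$
\|V^{1/2}v\|_2\le\tfrac12\|V^{1/2}v\|_2+C\delta^{1/2}\|v\|_2,
$$
with $C$ independent of $\delta$. Letting $\delta\to0$ gives $V^{1/2}v=0$. Hence $f=0$, and so $u=0$. This proves Theorem 2 and completes the proof of Theorem 1. ∎
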